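\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{hypothesis}[theorem]{\bf Hypothesis}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}
\title[Commuting probability]{The sharp bound for the commuting probability of two Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Commuting probability, Sylow subgroups, Simple groups}

\begin{abstract}
For subgroups $H,K$ of a finite group $G$, let $\pr(H,K)$ be the proportion of commuting pairs in $H\times K$. Detomi, Guralnick, Morigi and Shumyatsky proved that if a Sylow $p$-subgroup $P$ satisfies $\pr(P,P^x)\geq\ep$ for all $x\in G$, then $|P:O_p(G)|$ is bounded by some function of $\ep$.

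We find the exact bound. If $|P:O_p(G)|=p^n$, then $\pr(P,P^x)\leq((2p-1)/p^2)^n$ for some $x\in G$, and this is best possible for every $p$ and every $n$ (Theorem \ref{main}). In $p$-soluble groups the same bound holds for arbitrary $p$-subgroups (Corollary \ref{corsol}).
\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are finite. For subsets $X,Y$ of a group $G$, let $c(X,Y)$ be the number of commuting pairs in $X\times Y$. The commuting probability of two subgroups $H,K$ is
\[\pr(H,K)=\frac{c(H,K)}{|H|\,|K|},\]
and $\pr(G)$ stands for $\pr(G,G)$.

The groups in which $\pr(G)$ is bounded away from zero were described by P.~M.~Neumann \cite{neumann}. Versions of this problem for $p$-elements and for Sylow subgroups are studied in \cite{bgmn,DLMS,DGMS,DGMS2}. Our starting point is the theorem of Detomi, Guralnick, Morigi and Shumyatsky \cite[Theorem 1.1]{DGMS}: if any two Sylow $p$-subgroups of $G$ have commuting probability at least $\ep$, then the index of $O_p(G)$ in a Sylow $p$-subgroup is bounded in terms of $\ep$. No explicit bound is given there, and the argument passes through an estimate of size $(2/\ep)^{6/\ep}$. We know of no later quantitative version. Here we obtain the optimal one.

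\begin{theorem}\label{main}
Let $P$ be a Sylow $p$-subgroup of a group $G$, and let $|P:O_p(G)|=p^n$. Then there is $x\in G$ such that
\[\pr(P,P^x)\leq\pr(O_p(G))\left(\frac{2p-1}{p^2}\right)^{n}.\]
\end{theorem}

This cannot be improved for any choice of $p$, $n$ and $O_p(G)$. Indeed, let $F$ be a Frobenius group with a complement of order $p$. Distinct complements have commuting probability $(2p-1)/p^2$. So, for any $p$-group $O$, the right-hand side is exactly the least value of $\pr(P,P^x)$ in $G=O\times F^n$.

In particular, the bound in the theorem of \cite{DGMS} is polynomial.

\begin{corollary}\label{corpoly}
If a Sylow $p$-subgroup $P$ of $G$ satisfies $\pr(P,P^x)\geq\ep>0$ for all $x\in G$, then
\[|P:O_p(G)|\leq\ep^{-\kappa},\qquad\kappa=\frac{\log2}{\log(4/3)}=2.409\ldots\]
Equality holds for $p=2$, $G=(S_3)^n$ and $\ep=(3/4)^n$.
\end{corollary}

No such bound exists for arbitrary $p$-subgroups \cite[Example 4.1]{DGMS}. For $p$-soluble groups there is one \cite[Corollary 1.4]{DGMS}, and we get its sharp form.

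\begin{corollary}\label{corsol}
Let $R$ be a $p$-subgroup of a $p$-soluble group $G$, of order $p^n$ modulo $O_p(G)$. Then $\pr(R,R^x)\leq((2p-1)/p^2)^n$ for some $x\in G$.
\end{corollary}

When the hypothesis is imposed for all primes, as in \cite[Corollary 1.2]{DGMS}, we can determine the largest possible index of the Fitting subgroup.

\begin{corollary}\label{corall}
Let $0<\ep\leq1$, and let $n_p$ be the largest integer with $((2p-1)/p^2)^{n_p}\geq\ep$. Among the groups $G$ in which any two conjugate Sylow subgroups have commuting probability at least $\ep$, the maximum of $|G:F(G)|$ is $\prod_pp^{n_p}$. This number is $\exp((2+o(1))/\ep)$ as $\ep\to0$.
\end{corollary}

Section \ref{prelim} contains some counting lemmas. Section \ref{useful} treats imprimitive actions and coprime modules. Almost simple groups are dealt with in Section \ref{simple}, which relies on the classification of finite simple groups and on data from the Atlas \cite{atlas}. The proofs of the results above are completed in Section \ref{final}.

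\section{Preliminaries}\label{prelim}

We fix a prime $p$, write $\nu$ for the $p$-adic valuation, and put
\[\theta=\frac{2p-1}{p^2},\qquad\omega=\frac1\theta,\qquad\beta=p\theta=2-\frac1p.\]
We often use the inequalities $2p^i-1\leq(2p-1)^i$, $\nu(k!)\leq(k-1)/(p-1)$ and
\begin{equation}\label{bern}
\beta^{p-1}\geq(p+1)/2\geq\omega.
\end{equation}
The first lemma adapts an argument of Gallagher \cite{gallagher} to pairs of subgroups.

\begin{lemma}\label{coset}
Let $H,K\leq G$ and $N\unlhd G$, and use bars for images in $G/N$.
\begin{enumerate}
\item $c(xH,yK)\leq c(xH,K)\leq c(H,K)$ for all $x,y\in G$. Hence $\pr(H,K)$ does not decrease when $H,K$ are replaced by subgroups.
\item $\pr(H,K)\leq\pr(\bar H,\bar K)\,\pr(H\cap N,K\cap N)$.
\item If $N$ is abelian and contained in $H\cap K$, then
\[\pr(H,K)\leq\frac1{|\bar H||\bar K|}\sum\frac{\min\{|C_N(x)|,|C_N(y)|\}}{|N|},\]
where the sum is over the commuting pairs $(x,y)\in\bar H\times\bar K$.
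\end{enumerate}
\end{lemma}
\begin{proof}
The set of elements of $yK$ commuting with a given $h$ is empty or a coset of $C_K(h)$. Using this on both sides gives (1). For (2) and (3), apply the same observation to each pair of cosets of $H\cap N$ and $K\cap N$ that commute modulo $N$.
\end{proof}

Define the real number $\sigma(G)\geq0$ by letting $\theta^{\sigma(G)}$ be the least value of $\pr(A,B)$ over all $p$-subgroups $A,B$ of $G$. By Lemma \ref{coset}(1), this value is attained on Sylow subgroups.

\begin{lemma}\label{ext}
If $N\unlhd G$, then $\sigma(G)\geq\sigma(N)+\sigma(G/N)$. Moreover $\sigma(G)\geq\sigma(H)$ for every section $H$ of $G$.
\end{lemma}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup. Choose $x$ so that the images of $P,P^x$ attain the minimum for $G/N$. By the Frattini argument we may assume that $x$ normalizes $R=P\cap N$. Choose $u\in N$ so that $R,R^u$ attain the minimum for $N$, and apply Lemma \ref{coset}(2) to $P$ and $P^{xu}$. The second claim follows, since it is clear for subgroups.
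\end{proof}

Suppose that two subgroups of $G$ of order $p^m$ have at most $\gamma p^m$ commuting pairs. Then $\sigma(G)\geq m+w$ provided that
\begin{equation}\label{crit}
\gamma\,\omega^w\leq\beta^m.
\end{equation}

Let $f(x,y)$ be the probability that $x$ commutes with a random conjugate of $y$. It is symmetric, it does not decrease when $x,y$ are replaced by powers, and
\begin{equation}\label{cent}
f(x,y)\leq|C_G(x)|\,|C_G(y)|/|G|.
\end{equation}
The averaging in the next lemma comes from \cite[Lemma 4.3]{DGMS}.

\begin{lemma}\label{avg}
Let $A$ be a $p$-subgroup of $G$, and suppose that $f(x,y)\leq f$ for all nontrivial $x,y\in A$.
\begin{enumerate}
\item For some $g$ we have $c(A,A^g)\leq2|A|-1+\sum_{x,y\in A\setminus1}f(x,y)$. In particular, $\pr(A,A^g)\leq2/|A|+f$.
\item If $A$ has $i$ subgroups of order $p$ and $i^2f<1$, then $c(A,A^g)=2|A|-1$ for some $g$.
\item If $A$ is a Sylow subgroup, $y\in A$, and $C_G(x)$ has $s$ Sylow $p$-subgroups, then $f(x,y)\leq s|y^G\cap A|/|y^G|$.
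\end{enumerate}
\end{lemma}
\begin{proof}
The first bound in (1) is the mean of $c(A,A^g)$, and (2) is a union bound. For (3), each Sylow $p$-subgroup of $C_G(x)$ contains at most $|y^G\cap A|$ conjugates of $y$.
\end{proof}

\begin{lemma}\label{meta}
Suppose that $p$ is odd, $O_p(G)=1$, and a Sylow $p$-subgroup $P$ is metacyclic of order $p^n$. Then $\sigma(G)\geq n$.
\end{lemma}
\begin{proof}
The group $E=\Omega_1(P)$ has order at most $p^2$. By Zenkov's theorem \cite{zenkov}, an abelian subgroup meets one of its conjugates inside the Fitting subgroup. So $E\cap E^g=1$ for some $g$, and $Q=P^g$ meets $P$ trivially. If $P$ is cyclic, then $c(P,Q)=2p^n-1$. Thus we assume that $|E|=p^2$.

Consider the commuting pairs $(L,L')$ of subgroups of order $p$, with $L\leq P$ and $L'\leq Q$. Since $G$ has $p$-rank $2$, no subgroup occurs in two pairs. If there were three pairs, we could write $E=\langle x_1,x_2\rangle$ and $E^g=\langle y_1,y_2\rangle$ with
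\[[x_1,y_2]=[x_2,y_1]=[x_1x_2,y_1y_2]=1.\]
Then $\langle x_1,y_1\rangle$ commutes with $\langle x_2,y_2\rangle$, and $[x_1,y_1]=[x_2,y_2]^{-1}$ is central in $\langle E,E^g\rangle$. So $\langle E,E^g\rangle$ is a $p$-group, which forces $E=E^g$. Hence there are at most two pairs.

For each pair the group $C_P(L')$ is cyclic. If $x\in P$ has order $p^i$, then $|C_Q(x)|\leq p^{n-i}$, because $\langle x\rangle\times C_Q(x)$ is a $p$-group. With $t=1-1/p$ we get
\[c(P,Q)\leq2p^n-1+2\sum_{i=1}^{n-1}tp^i(p^{n-i}-1)=2ntp^n+1.\]
Finally, $2nt+p^{-n}\leq(1+t)^n$ is an equality for $n=2$ and follows by induction for $n>2$.
\end{proof}

\section{Two useful propositions}\label{useful}

The following situation occurs for both abelian and nonabelian normal subgroups.

\begin{hypothesis}\label{imp}
We have $G=MP$, where $|P|=p^n$ and $M=M_1\times\dots\times M_p\unlhd G$. The group $P$ acts faithfully on $M$ and permutes the $M_i$ transitively, with kernel $P_0$. Either $M$ is an elementary abelian $p'$-group, or $C_G(M)=1$.
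\end{hypothesis}

We embed $MP_0$ in $G_1\times\dots\times G_p$, where $G_i=M_i\rtimes\Aut(M_i)$ in the first case and $G_i=\Aut(M_i)$ in the second. Let $A_i$ be the group induced on $M_i$ by $C_{P_0}(M_1\cdots M_{i-1})$. Write $|A_i|=p^{a_i}$, $a=a_1$ and $b=a_p$. Every projection of $P_0$ has order $p^a$. Also $A_p=P_0\cap G_p$ is conjugate to $P_0\cap G_i\leq A_i$. Thus
\[n-1=a_1+\dots+a_p\geq a+(p-1)b.\]
We set $\Lambda=(2p-1)^{n-1}=|P_0|\beta^{n-1}$, and write $\E$ for expectation.

\begin{proposition}\label{wreath}
Assume Hypothesis \ref{imp}. Let $v_i\in M_i$ be independent random elements with $\E\,\pr(A_i,A_i^{v_i})\leq\theta^{a_i}$, and let $v=v_1\cdots v_p$. Then $\E\,c(P_0,P_0^v)\leq\Lambda$. If $a<2b$, then $\E\,\pr(P,P^v)\leq\theta^n$.
\end{proposition}
\begin{proof}
The first claim follows by repeated use of Lemma \ref{coset}(2).

Let $x\in P\setminus P_0$. If $y\in P_0^v$ commutes with an element of $xA_p$, then $y^x$ and $y$ agree outside the last coordinate. As $x$ permutes the coordinates cyclically, $y$ is determined by its last coordinate $y_p$. Moreover $y$ commutes with exactly $|C_{A_p}(y_p)|$ elements of $xA_p$. The possible $y_p$ lie in a group of order $p^a$ containing $A_p^{v_p}$. Hence $c(xA_p,P_0^v)\leq p^{a+b}\pr(A_p,A_p^{v_p})$, and so
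\[\E\,c(xP_0,P_0^v)\leq|P_0|\,p^a\theta^b.\]
By symmetry and Lemma \ref{coset}(1), this bound holds for all $p^2-1$ pairs of cosets other than $(P_0,P_0^v)$. If $a\leq2b-1$, then \eqref{bern} gives
\[p^a\theta^b=\beta^a\omega^{a-b}\leq\beta^a\omega^{b-1}\leq\frac2{p+1}\beta^{a+(p-1)b}\leq\frac2{p+1}\beta^{n-1}.\]
Therefore $\E\,c(P,P^v)\leq\Lambda+2(p-1)\Lambda=(2p-1)^n$.
\end{proof}

For the rest of this section, $P$ is a group of order $p^n$ acting faithfully on a finite vector space $V$ of characteristic different from $p$. For $x,y\in P$ and $v\in V$, the elements $x$ and $y^v$ of $VP$ commute if and only if
\begin{equation}\label{aff}
[x,y]=1\quad\text{and}\quad v(x-1)(y-1)=0.
\end{equation}
If $P\neq1$ and $V$ is irreducible, then one of the following holds.
\begin{enumerate}
\item[(I)] $P$ acts fixed-point-freely.
\item[(II)] $p=2$, $n\geq4$, and a subgroup of index $2$ acts fixed-point-freely.
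\item[(III)] Hypothesis \ref{imp} holds for a decomposition $V=V_1\oplus\dots\oplus V_p$, and $a_2\geq1$. If $p=2$, then $-1\in A_2$.
\end{enumerate}
Indeed, $Z(P)$ is cyclic and acts fixed-point-freely. If $P$ has no normal subgroup $E\cong C_p\times C_p$, then \cite[Theorem 5.4.10]{go} gives (I) or (II). Otherwise take $P_0=C_P(E)$, and let the $V_i$ be the fixed spaces of the $p$ noncentral subgroups of order $p$ in $E$.

We need an estimate for the mean order of the stabilizer of an $e$-tuple of vectors, namely
\[\Sigma_e(P)=\sum_{y\in P}|[V,y]|^{-e}.\]

\begin{lemma}\label{stab}
If $p=2$ and $n\geq1$, then $\Sigma_1(P)\leq\frac43\,2^{(n-1)/2}$. If $p$ is odd, then $\Sigma_2(P)\leq(9/8)^n$.
\end{lemma}
\begin{proof}
We use induction on $\dim V$. If $V=V'\oplus V''$ is reducible and $K=C_P(V')$, then $\Sigma_e(P)\leq\Sigma_e(P/K)\Sigma_e(K)$, computed on $V'$ and $V''$ respectively. This suffices, as $4/3<\sqrt2$.

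In case (I) we have $|V|>|P|$, so $\Sigma_1(P)\leq2|P|/(|P|+1)$ and $\Sigma_2(P)\leq9/8$. In case (II) it follows that $\Sigma_1(P)\leq32/9$ if $n=4$, and $\Sigma_1(P)<4$ if $n>4$.

In case (III), $\Sigma_e(P_0)\leq\prod\Sigma_e(A_i)$. For $y\notin P_0$ we have $|[V,y]|=|V_p|^{p-1}|[V_p,y^p]|$. As $y$ runs over a coset of $A_p$, so does the restriction of $y^p$ to $V_p$. A coset of $A_p$ has no more elements fixing a given tuple than $A_p$ has. Thus $P\setminus P_0$ contributes at most
\[(p-1)\,\Sigma_e(A_p)\prod_{i<p}\frac{|A_i|}{|V_i|^e}.\]
Since $A_i$ has at least $2^e$ orbits on $V_i^e$, we have $|A_i|/|V_i|^e\leq2^{-e}\Sigma_e(A_i)$. So
\[\Sigma_e(P)\leq\bigl(1+(p-1)2^{-e(p-1)}\bigr)\prod\Sigma_e(A_i).\]
The first factor is $3/2$ for $p=2$, $e=1$, and at most $9/8$ for $p$ odd, $e=2$. As $A_1,A_2\neq1$, the result follows.
\end{proof}

A uniformly random vector does not give the bound of Theorem \ref{main}, even in $S_3$. We therefore use a distribution that is not too far from uniform.

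\begin{proposition}\label{module}
Let $D=1+1/p$. There is a random vector $v\in V$, taking each value with probability at most $D^n/|V|$, such that $\E\,\pr(P,P^v)\leq\theta^n$.
\end{proposition}
\begin{proof}
Say that $v$ has density at most $\delta$ if it takes each value with probability at most $\delta/|V|$. We use induction on $\dim V$, the case $P=1$ being trivial. If $V=V'\oplus V''$ is reducible and $K=C_P(V')$, take independent vectors for $P/K$ on $V'$ and for $K$ on $V''$, and use Lemma \ref{coset}(2).

In cases (I) and (II), take $v$ uniform on $V\setminus0$. By \eqref{aff}, $\pr(P,P^v)$ is at most $(2p^n-1)/p^{2n}$ and $(2^n-1)/4^{n-1}$ respectively. Both are at most $\theta^n$.

In case (III), choose independent $v_i\in V_i$ for the groups $A_i$ by induction, and let $v=\sum v_i$. Let $\delta\leq D^{n-1-a}$ bound the density of $(v_2,\dots,v_p)$. Fix $x\notin P_0$. The group $C_{P_0}(x)$ embeds in $A_1$, and each of its elements acts in the same way on all $V_i$. For fixed $v_1$, the last $p-1$ components of $v(x-1)$ depend bijectively on $(v_2,\dots,v_p)$. So $y\in C_{P_0}(x)$ fixes $v(x-1)$ with probability at most $\delta|[V_1,y]|^{1-p}$. Hence
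\begin{equation}\label{outer}
\E\,c(xP_0,P_0^v)\leq|P_0|\bigl(1+\delta(\Sigma_{p-1}(A_1)-1)\bigr)\leq|P_0|\,\delta\,\Sigma_{p-1}(A_1).
\end{equation}
As in Proposition \ref{wreath}, we are done if the left-hand side is at most $2\Lambda/(p+1)$.

Suppose that $p=3$. If $n=3$, then $a=1$, and \eqref{outer} gives $\frac76|P_0|<\Lambda/2$. If $n>3$, it gives $(4/5)^{n-1-a}(27/40)^a\Lambda<\Lambda/2$.

Suppose that $p\geq5$. Then \eqref{outer} gives at most $\frac23\cdot\frac58\Lambda<\Lambda/2$. If $x,y\notin P_0$, the kernel of $(x-1)(y-1)$ has dimension at most $2\dim V_1$. A given $x$ commutes with at most $p^a\leq|V_1|^2\Sigma_2(A_1)$ elements of $yP_0$. So
\[\E\,c(xP_0,(yP_0)^v)\leq|P_0|(9D/8)^{n-1}|V_1|^{4-p}\leq\Lambda/(p+1).\]
The total is at most $\Lambda\bigl(1+(p-1)+(p-1)^2/(p+1)\bigr)\leq(2p-1)\Lambda$.

Finally, let $p=2$. By Proposition \ref{wreath} we may assume that $a\geq2b$. We need $\delta\Sigma_1(A_1)\leq(3/2)^{a+b-1}$. By Lemma \ref{stab} this follows from
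\begin{equation}\label{dens}
\delta\leq\tfrac34\,(3/2)^b\,(9/8)^{(a-1)/2},
\end{equation}
which holds if $a\geq6$. Otherwise $b\leq2$, and we choose $v_2$ explicitly.

If $A_2$ is a four-group, then $P_0$ interchanges its two eigenspaces on $V_2$. They have at least $5$ elements each, because $a\geq4$. Take $v_2$ uniform among the vectors with both components nonzero. Then $\pr(A_2,A_2^{v_2})=\theta^2$ and $\delta\leq25/16$, so \eqref{dens} holds.

If $A_2$ is cyclic, it acts fixed-point-freely, and we take $v_2$ uniform on $V_2\setminus0$. As $a\geq2$, we have $\delta\leq5/4$, and \eqref{dens} holds unless $a=2$. In that case $A_1$ is irreducible of order $4$, hence fixed-point-free, and $\delta\Sigma_1(A_1)\leq\frac54\cdot\frac85<\frac94$.
\end{proof}

\section{The case of an almost simple group}\label{simple}

This section is devoted to the following inductive step.

\begin{theorem}\label{almost}
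Let $G=SP$ be almost simple with socle $S$ of order divisible by $p$, where $P$ is a Sylow $p$-subgroup of order $p^n$. Assume that Theorem \ref{main} holds for all smaller groups. Then $\sigma(G)\geq n$.
\end{theorem}

Orders and automorphisms of groups of Lie type are taken from \cite{GLS}, and their subgroups of maximal rank from \cite{LSS}. Subgroups, classes and centralizers of individual groups are taken from \cite{atlas}. We regard $\PSL_2(4)$, $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. We write $\PSL^+=\PSL$ and $\PSL^-=\PSU$.

If $S$ is of Lie type over $\mathbb F_q$, where $q=r^h$ and $r$ is prime, we put $j=\nu(h)$. If $p$ divides $q^2-1$, we define $\eta=\pm1$ by $q\equiv\eta$ modulo $p$ (modulo $4$ if $p=2$), and put $a=\nu(q-\eta)$. Then $j\leq a-1$, and $j\leq a-2$ if $p=2$.

\begin{lemma}\label{L2}
Theorem \ref{almost} holds if $p=2$ and $S=\PSL_2(q)$ with $q$ odd. Moreover, $A_6$ has two Sylow $2$-subgroups with at most $19$ commuting pairs.
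\end{lemma}
\begin{proof}
A Sylow $2$-subgroup $D$ of $G\cap\PGL_2(q)$ is dihedral of order $2^d$, where $d\in\{a,a+1\}$, and $n\leq d+a-2$. Let $z\in S$ be a central involution of $D$. Choose $g\in S$ so that $zz^g$ has order $(q+\eta)/2$. The only involution $t\in\PGL_2(q)$ commuting with $z$ and $z^g$ lies in a torus of order $q+\eta$, and so $t\notin S$.

If an element of $D$ of order at least $4$ commutes with $1\neq y\in D^g$, then $z\in\langle y\rangle$ commutes with $z^g$, which is false. By symmetry, only pairs of involutions need to be counted. Involutions correspond to nonsingular points of a $3$-dimensional orthogonal space, and distinct involutions commute exactly when they are orthogonal. Hence an involution of $D$ other than $z,t$ commutes with at most one involution of $D^g$. The only possible partner of $z$ is $t$, and $t$ has at most three.

If $d=a$, then $t\notin D\cup D^g$, and $c(D,D^g)\leq5\cdot2^{d-1}-1\leq4^d\theta^{2d-2}$. If $d=a+1$, then $c(D,D^g)\leq5\cdot2^{d-1}+2\leq4^d\theta^{2d-3}$.
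\end{proof}

We next record some groups which satisfy the required bound with room to spare. In (2) the normal subgroup is the nontrivial composition factor of the natural permutation module over $\mathbb F_2$.

\begin{lemma}\label{small}
The following are lower bounds for $\sigma$.
\begin{enumerate}
\item For $p=2$: $4$ for $\PSL_3(2)$, $11$ for $\PSL_3(4)$, and $10$ for $A_8$.
\item For $p=2$: $6$ for $2^4{:}A_5$, $8$ for $2^4{:}A_6$ and $2^4{:}S_5$, and $15$ for $2^6{:}A_8$.
\item For $p=3$: $5$ for $A_9$ and $\PSU_3(8)$, and $6$ for $\Omega_8^+(2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U,U^-$ be the upper and lower unitriangular groups of degree $d$ over $\mathbb F_q$. Write a transvection in $U$ as $1+u\ell$, with $u$ a column and $\ell$ a row. Let $i$ be the first nonzero position of $u$, and $k$ the last one of $\ell$. The transvection commutes with $1+Y\in U^-$ exactly when $Yu=0$ and $\ell Y=0$. These are $d-2+k-i$ independent conditions. A regular unipotent element of $U$ has trivial centralizer in $U^-$. For $d=3$ this gives
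\[c(U,U^-)=2q^3-1+2(q-1)^2,\]
which is $17$ for $q=2$ and $145$ for $q=4$.

In $\mathrm{GL}_4(2)\cong A_8$, the group $U$ has $17,10,28,8$ elements of Jordan types $(2,1,1)$, $(2,2)$, $(3,1)$, $(4)$. There are $3,6,8$ transvections with $k-i=1,2,3$, and they contribute $24+24+16=64$ pairs. Over the algebraic closure, $C_{U^-}(x)$ is an affine space that embeds in the variety of flags fixed by $x$. That variety has dimension $2,1,0$ for the other three types \cite{spalt}. The element $1+E_{13}+E_{24}$ commutes with only two elements of $U^-$. So
\[c(U,U^-)\leq64+64+38+56+8=230<2^{12}\theta^{10}.\]

(2) We use Lemma \ref{coset}(3). Involutions of the alternating groups satisfy $|N:C_N(x)|=4$, and elements of order $4$ satisfy $|N:C_N(x)|\geq8$. In $A_5$, $A_6$, $A_8$ we have Sylow subgroups with at most $7$, $19$, $230$ commuting pairs. In the last case at least $72$ pairs involve an element of order $4$. This gives the bounds
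\[\frac{1+6/4}{16}<\theta^6,\qquad\frac{1+18/4}{64}<\theta^8,\qquad\frac{1+157/4+72/8}{4096}<\theta^{15}.\]
In $S_5$ take the stabilizers of $\{12|34\}$ and $\{23|45\}$. The nontrivial commuting pairs are $((12),(45))$, $((14)(23),(23))$ and $((34),(25)(34))$. The bound is $\bigl(1+2(\frac22+\frac34+\frac28)+1\bigr)/64<\theta^8$.

(3) We use Lemma \ref{avg}(1) and (3). For the first two groups the Sylow subgroup has order $81$, and it suffices to show that $\sum f(x,y)\leq186$.

A Sylow subgroup of $S_9$ has $6,12,26,36$ elements of cycle types $3,3^2,3^3,9$. The classes have sizes $168,3360,2240,40320$, and
\[\frac{6^2}{168}+\frac{12^2}{3360}+\frac{26^2}{2240}+\frac{36^2}{40320}<0.6.\]
Except for $3$-cycles, the centralizers have normal Sylow $3$-subgroups. So $\sum f(x,y)\leq36+2\cdot74\cdot0.6<125$.

In a Sylow subgroup of $\PSU_3(8)$, six elements are homologies, with centralizers of order $1512$. The other nontrivial elements have centralizers of order at most $81$. By \eqref{cent}, $\sum f(x,y)<63$.

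The group $\Omega_8^+(2)$ has three classes of size $2240$ of elements of order $3$, permuted by triality. One of them consists of the elements with $2$-dimensional commutator space, so each meets a Sylow subgroup $A\cong(C_3\wr C_3)\times C_3$ in $8$ elements. The other $218$ nontrivial elements of $A$ have centralizers of order $1944$, $648$ or $27$, with at most $4$ Sylow $3$-subgroups. The sum of $|y^G\cap A|/|y^G|$ is less than $0.086$ over the first $24$ elements, and less than $0.531$ over the others. So for some $g$,
\[c(A,A^g)\leq485+24^2+4\cdot218\,(2\cdot0.086+0.531)<1675<3^{10}\theta^6.\qedhere\]
\end{proof}

We turn to the defining characteristic. The gallery count below is in the spirit of Deodhar \cite{deodhar}.

\begin{lemma}\label{BN}
Let $U,U^-$ be opposite Sylow $p$-subgroups of a group $L$ of Lie type in characteristic $p$, with Weyl group $W$. Let $q_1,\dots,q_N$ be the parameters of the letters in a reduced word for the longest element of $W$, so that $|U|=\prod q_i$.
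\begin{enumerate}
\item $\pr(U,U^-)\leq|W|/|U|$.
\item $\pr(U,U^-)\leq\prod(2q_i-1)/q_i^2$.
\item If $\tau$ is a standard graph automorphism of order $p$, then
\[\pr(U\langle\tau\rangle,U^-\langle\tau\rangle)\leq\frac{|W|+(p^2-1)|C_W(\tau)|}{p^2|U|}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the Sylow $p$-subgroups with the chambers of the building. The map $y\mapsto U^y$ is a bijection from $U^-$ to the set of chambers opposite $U^-$. So if $x$ normalizes $U$, then $|C_{U^-}(x)|$ is at most the number of chambers fixed by $x$. The orbits of $U$ on chambers are indexed by $W$. The mean number of fixed chambers is therefore $|W|$ on $U$, and $|C_W(\tau)|$ on each other coset $U\tau^i$. This proves (1) and, with Lemma \ref{coset}(1), also (3).

For (2), note that $c(U,U^-)\leq\sum|U\cap C|$, summed over the chambers $C$ opposite $U^-$. On a panel with $s+1$ chambers, the function $|U\cap C|$ takes a value $st$ at the chamber nearest to $U$, and the value $t$ at all others. Hence, for every $C$ in the panel,
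\[\sum_{C'\neq C}|U\cap C'|\leq(2s-1)|U\cap C|.\]
The chambers opposite $U^-$ are the ends of the galleries of the given reduced type starting at $U^-$. Since $|U\cap U^-|=1$, applying the inequality $N$ times gives (2).
\end{proof}

Parts (1) and (3) give the following lower bounds for $\sigma$:
\begin{equation}\label{list}
\begin{array}{ll}
p=2:&19\text{ for }G_2(4),\ {}^3D_4(2),\ {}^2F_4(2),\ \PSU_3(8);\\
&22\text{ for }\PSU_6(2);\quad46\text{ for }{}^2E_6(2);\\
p=3:&7\text{ for }\PSU_4(3);\quad10\text{ for }\Omega_7(3);\quad16\text{ for }\PO_8^+(3).3.
\end{array}
\end{equation}

\begin{lemma}\label{defining}
Theorem \ref{almost} holds if $S$ is of Lie type in characteristic $p$.
\end{lemma}
\begin{proof}
For ${}^2F_4(2)'$, Lemma \ref{BN}(1) gives $\pr(U\cap S,U^-\cap S)\leq1/64<\theta^{12}$. We exclude this group from now on.

Define $\delta(i)$ by $(2p^i-1)/p^{2i}=\theta^{i+\delta(i)}$, that is, $\omega^{\delta(i)}=\beta^i/(2-p^{-i})$. The function $\delta$ is increasing and $\delta(1)=0$. We have $\delta(i)\geq\nu(i)$ unless $p^i=4$. Also $\delta(2)>0.87$ for $p=2$, and $\delta(2)>0.5$ for $p=3$. By Lemma \ref{BN}(2), it suffices to show that $\sum\delta(\nu(q_i))\geq\nu(|G:S|)$.

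Each $q_i$ is a power of $q$, so the sum is at least $j$; recall that $S\neq\PSL_2(4)$. We may therefore assume that $|G:S|=p^{j+1}$. Then either $p=2$, or $p=3$ and $S$ has type $D_4$ or ${}^3D_4$. If $S=\PSU_3(q)$, use $\delta(3h)\geq\delta(2h)\geq j+1$. Otherwise $N\geq3$, and the sum is at least $j+1$ whenever $h\geq2$. The same holds if $h=1$ and $S$ is twisted, since then at least two of the $q_i$ exceed $p$.

This leaves $G=S\langle\tau\rangle$, where $S$ is $A_l(2)$, $D_l(2)$, $E_6(2)$, $F_4(2)$ or $D_4(3)$. The groups $A_2(2)$, $A_3(2)$ and $D_4(3)$ are covered by Lemma \ref{small} and \eqref{list}. For the others, Lemma \ref{BN}(3) requires $|W|+3|C_W(\tau)|\leq3(3/2)^N$. For $A_4,A_5,A_6,D_4$ the left-hand side is $144,864,5184,336$ and $N=10,15,21,12$, so the inequality holds. In all other cases $4|W|\leq3(3/2)^N$.
\end{proof}

\begin{lemma}\label{alt}
Theorem \ref{almost} holds if $S=A_d$ is alternating.
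\end{lemma}
\begin{proof}
Let $p\geq5$ and $k=\lfloor d/p\rfloor$. If $k=1$, use Lemma \ref{meta}. Otherwise apply induction to $(S_p\wr S_k)\cap A_d$.

Let $p=3$. For $d\leq8$ use Lemma \ref{meta}. Otherwise write $d=9k+s$ with $0\leq s<9$. Then $n\leq5k-1+\lfloor s/3\rfloor$, while $\sigma(G)\geq5k+\sigma(A_s)$, and $\sigma(A_s)\geq2$ if $s\geq6$.

Let $p=2$. For $d\leq6$ use Lemma \ref{L2}, and for $d=7$ use $\PSL_3(2)<A_7$. Otherwise write $d=8k+s$ with $0\leq s<8$. Then $n\leq8k-1+\nu(s!)\leq10k+\sigma(A_s)\leq\sigma(G)$.
\end{proof}

\begin{lemma}\label{spor}
Theorem \ref{almost} holds if $S$ is sporadic.
\end{lemma}
\begin{proof}
In the following table $H$ is a section of $S$, and the bounds already proved give $\sigma(H)\geq\nu(|\Aut(S)|)$.
\[\begin{array}{c|l|l}
p&H&S\\\hline
2&A_6&M_{11}\\
&\PSL_3(4)&M_{22},M_{23},M_{24},HS,McL,Co_3,He,O'N,Ly\\
&G_2(4);\ {}^2F_4(2)&Suz;\ Ru\\
&{}^3D_4(2);\ \PSU_3(8)&Th;\ HN\\
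&\PSU_6(2)&Co_2,Co_1,Fi_{22},Fi_{23},Fi_{24}'\\
&{}^2E_6(2)&B,M\\\hline
3&\PSU_3(3);\ \Omega_7(3)&J_2;\ Fi_{22}\\
&\PSU_4(3)&McL,Co_2,Co_3,Suz,Ly\\
&\PO_8^+(3).3&Fi_{23},Fi_{24}',B
\end{array}\]

Five groups remain for $p=2$. In $J_1$ and $J_3$ we have $n\leq3$ and $n\leq8$, and the involution centralizers have orders $120$ and $1920$. Here Lemma \ref{avg}(1) and \eqref{cent} suffice.

In $J_2$ the involution classes have sizes $315$ and $2520$. An involution centralizer contains at most $131$ involutions, and a member of the smaller class commutes with $11$ members of that class. So $f\leq131/2520$, and $2/128+f<\theta^8$.

The group $M_{12}$ contains $C_4\times C_4$, whose involutions have cycle type $2^41^4$. Such involutions correspond bijectively to the $495$ sets of four points, and each of them stabilizes $31$ such sets. As $9\cdot31<495$, Lemma \ref{avg}(2) gives the bound $31/256<\theta^7$.

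The group $J_4$ contains $2^{11}{:}\PSL_3(4)<2^{11}{:}M_{24}$. On this Golay module, involutions have fixed spaces of codimension at least $4$, and hence elements of order $4$ have codimension at least $5$. Of the $145$ pairs found in Lemma \ref{small}, $72$ involve an element of order $4$. Lemma \ref{coset}(3) gives $(1+72/16+72/32)/4096<\theta^{21}$.

Now let $p$ be odd, so that $G=S$. By Lemma \ref{meta} we may assume that $n\geq3$. Let $C$ be the largest order of the centralizer of an element of order $p$. By \eqref{cent}, it suffices that $C^2p^n/|S|\leq\beta^n-2$. Outside the table, and apart from $Co_1$ and $M$ with $p=3$, the left-hand side is less than $2$ with three exceptions. These are $(S,p^n)=(J_3,3^5)$, $(Th,3^{10})$ and $(HN,5^6)$, where $C=1080$, $12737088$ and $630000$. The left-hand side is then less than $6$, $106$ and $23$, which is enough.

A Sylow $3$-subgroup of $Co_3<Co_1$ has order $3^7$. It avoids the class $3A$, which acts fixed-point-freely on the Leech lattice. So \eqref{cent} applies with centralizer orders at most $117573120$, and $2/3^7+f<0.0043<\theta^9$.

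In $M$, \eqref{cent} gives $f(x,y)<10^{-10}$ for elements of order $3$, unless both lie in $3A$, where it gives $2\cdot10^{-5}$. In the latter case we gain a factor $10$, because fewer than a tenth of the elements of $C_M(x)=3.Fi_{24}'$ have order $3$. As $\theta^{20}>7\cdot10^{-6}$, we are done.
\end{proof}

From now on $S$ is of Lie type in characteristic $r\neq p$. As in \cite{DGMS}, we view $f(x,y)$ as the fixed point ratio of $x$ on the class of $y$. The bounds of Liebeck and Saxl \cite[Theorem 1]{LS} and of Lawther, Liebeck and Seitz \cite[Theorem 1]{LLS} for faithful transitive actions then give, for nontrivial $x,y\in G$,
\begin{equation}\label{fpr}
f(x,y)\leq\begin{cases}
4/(3q)&\text{if }S=\PSL_d^\pm(q),\ d\geq3,\ q\geq4,\\
1/(q^2-q+1)&\text{if }S=G_2(q)\text{ or }{}^2F_4(q),\ q\geq8,\\
1/(q^4-q^2+1)&\text{if }S={}^3D_4(q)\text{ or }E_6^\pm(q),\\
1/(q^{12}-q^8)&\text{if }S=E_8(q).
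\end{cases}
\end{equation}
These bounds are too weak in most cases. Our main tool is instead to conjugate a torus by a perturbation of the identity of rank one.

\begin{lemma}\label{rankone}
Let $g=1+u\ell$ be an invertible $d\times d$ matrix, where the column $u$ and the row $\ell$ have no zero entries. Let $x,y$ be nonscalar invertible diagonal matrices of $p$-power order modulo scalars, and suppose that $x$ commutes with $y^g$ modulo scalars.
\begin{enumerate}
\item If $d\geq5$ or $p\nmid d$, then $\det g=-1$, and $x,y$ have exactly two eigenspaces, the same for both.
\item If $d=p=3$ and $\det g\neq-1$, there are at most four such pairs $(x,y)$ modulo scalars.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g^{-1}=1+tu\ell$ with $t=-1/\det g$. Put $z=y^g$ and $K=t\,\ell yu$. Then $z-y$ has rank at most $2$, and
\begin{equation}\label{entry}
z_{ik}=u_i\ell_k(y_i+ty_k+K)\qquad(i\neq k).
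\end{equation}
Write $xz=\lambda zx$, and suppose first that $\lambda=1$. Whenever $x_i\neq x_k$, we get $y_i+ty_k+K=0=y_k+ty_i+K$. If $t\neq1$, or if $x$ has at least three eigenvalues, this makes $y$ scalar. Otherwise it makes $y$ constant on each eigenspace of $x$.

Now let $\lambda\neq1$. The order of $\lambda$ is a power of $p$ dividing $d$. If $d=3$, the eigenvalues of $x$ and of $y$ are proportional to the three cube roots of unity, which gives (2).

Let $d\geq5$. The matrix $z$ permutes the eigenspaces of $x$ and fixes none. Its diagonal block on each of them is zero, so they have dimension at most $2$. Each row of $z$ is supported on one eigenspace. By \eqref{entry}, $y_i=y_{i'}$ whenever rows $i,i'$ have a common zero outside columns $i,i'$.

This holds for all $i,i'$ if $d\geq7$, and also if $d=5$, when the eigenspaces are lines. If $d=6$ and the $i$th basis vector spans an eigenspace, it holds for this $i$ and all $i'$. If $d=6$ and three planes are permuted cyclically, it holds for $i,i'$ in different planes. In each case $y$ is scalar, a contradiction.
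\end{proof}

Let $S$ be classical, let $p$ divide $q^2-1$, and let $\hat S$ be the group of inner-diagonal automorphisms. We use the following maximal tori $T$ of $\hat S$, each stabilizing a decomposition of the natural module into lines and planes.
\begin{itemize}
\item For $\PSL_d^\eta(q)$, take $T\cong C_{q-\eta}^{d-1}$.
\item For $\PSL_d^{-\eta}(q)$ with $p=2$, take the image of $C_{q^2-1}^k\times C_{q+\eta}^{d-2k}$, where $k=\lfloor d/2\rfloor$.
\item For $\mathrm{PSp}_{2k}(q)$ and $\Omega_{2k+1}(q)$ with $p=2$, and for $\PO_{2k}^{\eta^k}(q)$, take $T\cong C_{q-\eta}^k$.
\item For $\PO_{2k}^{-\eta^k}(q)$ with $p=2$, take $T$ of order $(q-\eta)^{k-1}(q+\eta)$, stabilizing $k$ orthogonal planes.
\end{itemize}

Working summand by summand, choose a vector $u$ with no zero coordinates in an eigenbasis of $T$. In the symplectic case, let $g$ be a transvection with centre $u$. In the orthogonal and unitary cases we can take $u$ nonsingular, unless $q=2$ and the number of summands is even. We then let $g$ be the reflection in $u$, or a pseudoreflection of order $q+1$, respectively. For $\PSU_d(2)$ with $d$ even we use a transvection, and we exclude $\Omega_{2k}^+(2)$ with $k$ even. In the linear case we choose $\ell$ with no zero coordinates and $\ell u\neq-1,-2$.

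Let $A$ and $B$ be the Sylow $p$-subgroups of $T\cap G$ and $T^g\cap G$. Since $TS=\hat S$, they have the same order $p^m$, and
\[n-m\leq\nu(|\hat S:T|)+\nu(|\Aut(S):\hat S|).\]
Whenever Lemma \ref{rankone} applies, we have $c(A,B)\leq2p^m-1+\xi$, where
\begin{equation}\label{xi}
\xi=\begin{cases}
4&\text{for }\PSL_3^\eta(q),\ p=3,\\
2^{d+1}&\text{for }\PSU_d(2),\ d\text{ even},\\
2^k-1&\text{for }\Omega_{2k+1}(q),\\
2^{k-1}(p^a-1)^2&\text{for }\PO_{2k}^{\eta^k}(q),\ p\text{ odd},\\
2^{k-1}((b-1)^2+1)&\text{for }\PO_{2k}^\pm(q),\ p=2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here $b=2^a$ in general. We may take $b=2^{a-1}$ if $G\cap\hat S\leq\mathrm{PSO}$, and $b=2$ for the sign $-\eta^k$.

To see this in the orthogonal cases, consider an element of $T$ with two eigenspaces. These may be nondegenerate sums of summands, in which case the eigenvalues have ratio $-1$. Otherwise they are totally singular and separate the two eigenvectors in every plane. There are $2^{k-1}$ decompositions of this second kind. For each of them, the elements concerned lie in a cyclic group of order at most $p^a$, and at most $b$ when $p=2$. Indeed, the ratio of the eigenvalues has order dividing $q-\eta$. For an isometry it is a square in $C_{q-\eta}$, and for the sign $-\eta^k$ its order also divides $q+\eta$.

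We will apply \eqref{crit} with $\gamma=2+(\xi-1)/p^m$.

\begin{lemma}\label{even}
Theorem \ref{almost} holds if $p=2$ and $q$ is odd.
\end{lemma}
\begin{proof}
Condition \eqref{crit} reads $\gamma\leq(3/2)^m(3/4)^w$. For classical groups other than $\PSL_2(q)$ we have $n\leq m+w$ with the following values. We treat $\mathrm{PSp}_4$ and $\PSL_4^\pm$ as orthogonal groups.
\[\begin{array}{l|l|l}
S&m\text{ is at least}&w\\\hline
\PSL_d^\eta,\ d\neq2,4&a(d-1)-\min\{a,\nu(d)\}&\nu(d!)+a-1\\
\PSL_{2k+1}^{-\eta},\ k\geq1&k(a+1)&k+\nu(k!)+a-1\\
\PSL_{2k}^{-\eta},\ k\geq3&k(a+1)-2&k+\nu(k!)+a-1\\
\mathrm{PSp}_{2k},\ k\geq3&ak-1&k+\nu(k!)+a-2\\
\Omega_{2k+1},\ k\geq2&ak-1&k+\nu(k!)+a-2\\
\PO_{2k}^{\eta^k},\ k\geq3&ak-2&k+\nu(k!)+a-2\\
\PO_{2k}^{-\eta^k},\ k\geq3&a(k-1)&k+\nu((k-1)!)+a-2
\end{array}\]
The condition becomes easier when $a$ or $m$ increases. For $a=2$ it holds in the following cases.
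\begin{itemize}
\item In the first four rows $\gamma=2-2^{-m}$. Either $(m,w)$ is $(3,2)$, $(4,2)$ or $(5,4)$, or $m\geq\max\{6,w\}$.
\item For $\Omega_{2k+1}$ with $k\geq3$, and in the last row with $k\geq4$, we have $\gamma\leq9/4$. Either $(m,w)$ is $(5,4)$ or $(6,5)$, or $m\geq\max\{7,w\}$.
\item For $\PO_{2k}^{\eta^k}$ with $k\geq6$ we have $\gamma<2.32$, $m\geq10$ and $w\leq m+1$.
\end{itemize}
For the five remaining families, \eqref{xi} gives the following triples $(m,w,\gamma)$, all of which satisfy \eqref{crit}.
\[\begin{array}{l|l|l|l}
S&a=3&a=2&\text{left over, with }a=2\\\hline
\Omega_5&(5,4,2.07)&(4,3,17/8)&n=6\\
\PO_6^\eta&(7,5,3.57)&(5,4,9/4),\ (6,4,21/8)&n\leq8\\
\PO_6^{-\eta}&(6,5,2.13)&(5,4,9/4)&n\leq8\\
\PO_8^+&(10,8,2.4)&&n\leq15\\
\PO_{10}^\eta&(13,9,2.1)&(8,8,17/8),\ (9,8,2.32)&
\end{array}\]
The four cases left over follow from Lemma \ref{small}(2). Indeed, monomial matrices in an orthonormal basis give
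\begin{gather*}
2^4{:}A_5<\Omega_5(q),\qquad2^4{:}A_6<\PO_6^\eta(q),\\
2^4{:}S_5<\mathrm{SO}_5(q)<\PO_6^{-\eta}(q),\qquad2^6{:}A_8<\PO_8^+(q).
\end{gather*}

Now let $S$ be exceptional. For ${}^2G_2(q)$ we have $n=3$, and we use the subgroup $\PSL_2(8)$. For $F_4(q)$ with $a=2$ we have $n=15$, and we use the section $\PO_8^+(q)$. In the other cases we apply \eqref{xi} and \eqref{crit} to a classical section, with $w$ equal to the difference between the second and fourth columns.
\[\begin{array}{l|l|l|l}
S&n\text{ is at most}&\text{section}&m\text{ is at least}\\\hline
G_2,\ {}^3D_4&3a+1&\PSL_3^\eta(q)&2a\\
F_4,\ a\geq3&5a+5&\Omega_9(q)&4a-1\\
E_6^\eta&7a+6&\PSL_6^\eta(q).2&5a\\
E_7&8a+8&\PSL_8^\eta(q)&6a\\
E_8&9a+12&\PSL_9^\eta(q)&8a
\end{array}\]
Here $\PSL_6^\pm(q).2$ has odd index in $\PGL_6^\pm(q)$. Finally, $E_6^{-\eta}(q)$ has $n\leq5a+8$ and a section $(\PSL_2(q)\times\PSL_6^{-\eta}(q)).2$. We have $\sigma(\PSL_2(q))\geq a$, and $(m,w)=(3a+2,a+6)$ gives $\sigma(\PSL_6^{-\eta}(q).2)\geq4a+8$. Now use Lemma \ref{ext}.
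\end{proof}

For the rest of this section $p$ is odd. If $P\cap S$ is cyclic, then so is $G/S$, and Lemma \ref{meta} applies. So we assume that $P\cap S$ is not cyclic.

Suppose that $p$ does not divide the order of a diagonal or graph automorphism, and that $p\geq5$ in type ${}^3D_4$. Up to conjugacy, $G=S\langle\phi\rangle$ for a field automorphism $\phi$ of $p$-power order, possibly trivial. Call a proper subgroup $H<S$ \emph{suitable} if it has index prime to $p$, $O_p(H)=1$, and $\phi$ normalizes $H$ and acts on its components as a field automorphism of the same order. Then $O_p(H\langle\phi\rangle)=1$, and Theorem \ref{almost} follows by induction. The subgroups called suitable below can all be defined over the fixed field of $\phi$, which gives the condition on $\phi$. The condition on the index is read off from the order formulae.

\begin{lemma}\label{oddcl}
Theorem \ref{almost} holds if $p$ is odd and $S$ is classical. Moreover, if $p=3$, then $\sigma(\PO_8^+(q))\geq5a+1$.
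\end{lemma}
\begin{proof}
Suppose that $p\nmid q^2-1$. By \cite{weir} (see also \cite[\S4.10]{GLS}), a Sylow $p$-subgroup of $S$ stabilizes a decomposition $V_0\oplus V_1\oplus\dots\oplus V_k$, orthogonal when there is a form. Here $k\geq2$, the isometry group of $V_0$ is a $p'$-group, and $V_1,\dots,V_k$ are isometric spaces of least dimension admitting an isometry of order $p$. This dimension is at least $3$, and the stabilizer of the decomposition is suitable.

Now let $p$ divide $q-\eta$. The following subgroups are suitable.
\[\begin{array}{l|l}
S&\text{type of }H\\\hline
\PSL_d^{-\eta}(q),\ d\geq4&\Sp_{2\lfloor d/2\rfloor}(q)\\
\mathrm{PSp}_{2k}(q),\ q>2&\mathrm{SL}_2(q)\wr S_k\\
\Sp_{2k}(2),\ \Omega_{2k+1}(q),\ \PO_{2k+2}^{-\eta^{k+1}}(q),\ k\geq3&\Omega_{2k}^{\eta^k}(q)\\
\PO_{2k}^{\eta^k}(q),\ 4\leq k<p&\Omega_4^+(q)\times\Omega_{2k-4}^{\eta^k}(q)
\end{array}\]
There remain $\PSL_d^\eta(q)$ with $d\geq3$, and $\PO_{2k}^{\eta^k}(q)$ with $k\geq\max\{4,p\}$. For $S=\PSL_d^\eta(q)$ we have $n\leq m+w$, where
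\[m\geq a(d-1)-\min\{a,\nu(d)\},\qquad w=\nu(d!)+j\leq\nu(d!)+a-1.\]

Suppose that $d<p$. If $j=0$, then $A$ is a Sylow subgroup and $\xi=0$, so we are done. If $d\geq(p+1)/2$, then $\beta^d\geq p$, so $\beta^{d-1}\geq\omega\geq2$ and \eqref{crit} holds. Otherwise $p\geq7$, $d\leq(p-1)/2$, and $q=q_0^{p^j}$ with $j\geq1$ and $p\leq q_0+1$. Then
\[|P|\leq(q_0+1)^{(j+1)d-1}\leq q_0^{p(j+1)/2}/7\leq q/7.\]
By \eqref{fpr} and Lemma \ref{avg}(1), some conjugate satisfies $\pr(P,P^g)\leq3/|P|\leq\theta^n$.

Suppose that $d\geq\max\{4,p\}$. We claim that
\begin{equation}\label{lin}
2\,\omega^{\nu(d!)+a-1}\leq\beta^{a(d-1)-\min\{a,\nu(d)\}}.
\end{equation}
As $\beta^{d-2}\geq\omega$, we may assume that $a=1$. The inequality $2\omega^{(d-1)/(p-1)}\leq\beta^{d-2}$ holds for $d=p\geq5$ and for $(p,d)=(3,7)$, and hence for larger $d$ by \eqref{bern}. The cases $p=3$, $d=4,5,6$ of \eqref{lin} are checked directly. This proves the claim.

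Thus \eqref{crit} holds unless $q=2$ and $d$ is even. In that case, for $d\geq8$ we have $\gamma<2.71$ and $2.71\,\omega^{(d-1)/2}\leq\beta^{d-2}$. For $\PSU_6(2)$ we have $n\leq7$, and we use the subgroup $\PSU_4(3)$. The group $\PSU_4(2)\cong\mathrm{PSp}_4(3)$ was treated in Lemma \ref{defining}.

Suppose that $d=p=3$. Then \eqref{crit} holds if $a\geq3$, and also if $a=2$ and $(m,w)\neq(3,2)$. In the excluded case $n\leq5$ and $q$ is a cube. We use Lemma \ref{small}(3) if $q=8$, and \eqref{fpr} if $q\geq64$.

If $a=1$, then by Lemma \ref{meta} we may assume that $G=\PGL_3^\eta(q)$, with $P$ extraspecial of order $27$. Six elements of $P$ are homologies, three in each of two classes of size at least $336$. The other $20$ nontrivial elements have centralizers of order at most $3(q+1)^2$. So the mean of $|P\cap P^g|-1$ is at most $18/336+1200(q+1)^2/|G|<1$. Choose $g$ with $P\cap P^g=1$. As $G$ has no abelian subgroup of order $27$, we get $c(P,P^g)\leq53+2\cdot26<5^3$.

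Finally, let $S=\PO_{2k}^{\eta^k}(q)$ with $k\geq\max\{4,p\}$. Here $m=ak$ and $\gamma\leq2.4<2\beta$. So \eqref{lin} with $d=k$ gives the result, unless $(p,k)=(3,4)$, or $q=2$ and $k$ is even.

If $(p,k)=(3,4)$, then $n\leq5a+1$, allowing for triality. For $a\geq2$, \eqref{crit} holds with $(m,w)=(4a,a+1)$. For $a=1$, use $\Omega_8^+(2)\leq S$ and Lemma \ref{small}(3). For $\Omega_{12}^+(2)$, the subgroup $\Omega_6^-(2)\times\Omega_6^-(2)$ is suitable. For $\Omega_{2k}^+(2)$ with $k\geq8$ even, apply \eqref{xi} to $\Omega_{2k-2}^-(2)$ and note that $2.4\,\omega^{(k+1)/2}\leq\beta^{k-1}$.
\end{proof}

\begin{lemma}\label{oddex}
Theorem \ref{almost} holds if $p$ is odd and $S$ is exceptional.
\end{lemma}
\begin{proof}
First let $p\geq5$, and let $e$ be the order of $q$ modulo $p$. The Tits group is covered by Lemma \ref{meta}. The following subgroups are suitable, for an appropriate choice of signs.
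\[\begin{array}{l|l}
S&\text{values of }e\text{ and type of }H\\\hline
G_2&1,2:\ A_1(q)^2\\
{}^3D_4&1,2:\ A_1(q)A_1(q^3)\\
{}^2F_4&1,2:\ B_2(q);\quad4:\ {}^2B_2(q)^2\\
F_4&1,2,4:\ B_4(q);\quad3,6:\ {}^3D_4(q)\\
E_6^\pm&1,2:\ A_1(q)A_5^\pm(q);\quad3,4,6:\ F_4(q)\text{ or }A_2^\pm(q)^3\\
E_7&1,2,4:\ A_7^\pm(q);\quad3,6:\ E_6^\pm(q)\\
E_8,\ p\geq7&1,2,4,8:\ D_8(q);\quad3,6:\ A_2^\pm(q)E_6^\pm(q);\\
&5,10:\ A_4^\pm(q)^2;\quad12:\ {}^3D_4(q)^2
\end{array}\]
As $P\cap S$ is not cyclic, only two cases remain.

The first is ${}^3D_4(q)$ with $e=3$ or $6$, where $P\cap S$ is abelian of rank $2$. If $j=0$, use Lemma \ref{meta}. Otherwise $q=q_0^{p^j}$ with $p\geq7$, and $|P|\leq p^{3j}(q_0^2+q_0+1)^2\leq q^{5/2}$. So \eqref{fpr} gives the bound $3/|P|\leq\theta^n$.

The second is $E_8(q)$ with $p=5$. If $e\leq2$, use the section $\PSL_9^\eta(q)$ with $(m,w)=(8a,a+1)$. If $e=4$, put $a'=\nu(q^2+1)$ and use the section $\PO_8^+(q^2)$ with $(m,w)=(4a',a')$.

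Now let $p=3$. For $G_2(q)$ and ${}^2F_4(q)'$ we have $n\leq3a$, and for ${}^3D_4(q)$ we have $n\leq3a+2$. If $a\geq2$, then $q\geq8$. A maximal torus contains an abelian $3$-group of rank $2$ and order $3^{2a}$, or $3^{2a+1}$ in ${}^3D_4(q)$. By \eqref{fpr}, Lemma \ref{avg}(2) applies to it, and \eqref{crit} holds with $\gamma=2$. If $a=1$, use $\PSU_3(3)<G_2(q)$ and $\PSL_3(3)<{}^2F_4(q)'$. In ${}^3D_4(q)$ we have $f<0.011$ on $3$-elements: this follows from \eqref{fpr} if $q\geq4$, and from \eqref{cent} if $q=2$, where the centralizers have order at most $1512$. Then $2/81+f<\theta^5$.

For $F_4(q)$ and $E_6^{-\eta}(q)$ we have $n\leq5a+1$, and we use the section $\PO_8^+(q)$.

For $E_6^\eta(q)$ we have $n\leq7a+3$. If $a\geq2$, use the section $\PO_{10}^\eta(q)$ with $(m,w)=(5a,2a+3)$. If $a=1$ and $q\geq5$, then \eqref{fpr} gives $2/3^9+1/601<\theta^{10}$. If $q=2$ or $4$, then $S$ involves ${}^2E_6(2)>Fi_{22}>\Omega_7(3)$, and \eqref{list} applies.

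For $E_7(q)$ we have $n\leq8a+3$, and we use $\PSL_8^\eta(q)$ with $(m,w)=(7a,a+3)$.

For $E_8(q)$ we have $n\leq9a+4$. If $q>2$, use $\PO_{16}^+(q)$ with $(m,w)=(8a,a+4)$. If $q=2$, then \eqref{fpr} gives $2/3^{13}+1/3840<\theta^{13}$.
\end{proof}

By the classification, Lemmas \ref{defining}--\ref{spor} and \ref{even}--\ref{oddex} together prove Theorem \ref{almost}.

\section{Theorem \ref{main} and its corollaries}\label{final}

We need two further consequences of the classification for a nonabelian simple group $S$. If $p\nmid|S|$, then $\Out(S)$ has cyclic Sylow $p$-subgroups \cite[Theorem 7.1.2]{GLS}. If $p$ divides $|S|$, then $\nu(|\Out(S)|)<\nu(|S|)$; see \cite{LX}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ext} with $N=O_p(G)$, a counterexample $G$ of least order has $O_p(G)=1$ and $\sigma(G)<n$. Let $M$ be a minimal normal subgroup, and put $N/M=O_p(G/M)$. Both $O_p(N)$ and $O_p(G/N)$ are trivial, so Lemma \ref{ext} and minimality force $N=G$. Thus $G=MP$ and $C_P(M)=1$.

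By Proposition \ref{module}, $M$ is not abelian. So $M=S^k$ for a nonabelian simple group $S$, the group $P$ permutes the factors transitively, and $C_G(M)=1$.

Suppose that $p\nmid|S|$. The group induced on a factor $S$ by $N_P(S)$ is cyclic. By coprime action, it acts faithfully on some nontrivial invariant Sylow subgroup $L$ of $S$. Then $P$ acts faithfully on $\langle L^P\rangle\cong L^k$. So $\langle L^P\rangle P$ is a smaller counterexample, which is impossible.

Hence $p$ divides $|S|$, and $k>1$ by Theorem \ref{almost}. Let $P_0$ be a maximal subgroup of $P$ containing the stabilizer of a factor. Its orbits on the factors give a decomposition as in Hypothesis \ref{imp}, with $M_i\cong S^l$ and $l=k/p$. We use the notation of Section \ref{useful} and put $s=\nu(|S|)$. Each $A_i$ contains a Sylow $p$-subgroup of $M_i$, so $b\geq ls$. Therefore
\[a\leq l\,\nu(|\Aut(S)|)+\nu(l!)\leq l(2s-1)+l-1<2b.\]
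Moreover $A_i$ is a Sylow $p$-subgroup of the smaller group $M_iA_i\leq\Aut(M_i)$, and $O_p(M_iA_i)=1$. So there are $v_i\in M_i$ with $\pr(A_i,A_i^{v_i})\leq\theta^{a_i}$. Proposition \ref{wreath} now gives $\sigma(G)\geq n$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpoly}]
Theorem \ref{main} gives $\ep\leq\theta^n$. For $p=2$ we have $\theta=2^{-1/\kappa}$, and for odd $p$ we have $\theta<p^{-1/2}$. In both cases $p^n\leq\ep^{-\kappa}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsol}]
By Lemma \ref{coset}(2) we may assume that $O_p(G)=1$. Then $M=O_{p'}(G)$ contains its centralizer \cite[Theorem 6.3.2]{go}. So $R$ is a Sylow $p$-subgroup of $MR$ and $O_p(MR)=1$. Apply Theorem \ref{main} to $MR$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corall}]
By Theorem \ref{main}, the $p$-part of $|G:F(G)|$ is at most $p^{n_p}$. For each $p$ with $n_p>0$, take a Frobenius group $F_p$ with complement of order $p$ and kernel of prime order greater than $2/\ep$. Then $\prod_pF_p^{n_p}$ satisfies the hypothesis and attains the bound.

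We have $n_p\geq1$ exactly for the primes up to $(2+o(1))/\ep$, and $n_p\geq2$ only if $p\leq2/\sqrt\ep$. Since $p^{n_p}\leq\ep^{-\kappa}$, the latter primes contribute $o(1/\ep)$ to the logarithm of the product. The asymptotic formula follows from the prime number theorem.
\end{proof}

\end{document}
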